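\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The exact maximum number of $P_\ell$ copies in $P_k$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri, Salia, Tompkins and Zamora estimated the largest possible number of paths of length $\ell$ in an $n$-vertex graph with no path of length $k$. We determine this number exactly, together with all extremal graphs, whenever $2\le \ell<k$ and $n\ge k^{100}$. In particular, we prove their conjecture on the number of copies of $P_{k-1}$ for every even $k$ and all such $n$. The lower bound on $n$ cannot be replaced by one that is subquadratic in $k$.
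\end{abstract}

\section{Introduction}

The path with $k$ edges is denoted by $P_k$, so a graph is $P_k$-free when each of its paths has at most $k$ vertices. We write $v(G)$ for the order of $G$ and $\N(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$. As in \citet{AS}, $\ex(n,H,P_k)$ is the largest value of $\N(H,G)$ over $P_k$-free graphs $G$ of order $n$. We put $(x)_j=x(x-1)\cdots(x-j+1)$, and $t$ always stands for $\lfloor (k-1)/2\rfloor$.

The subject starts with the case of a single edge.

\begin{theorem}[\citealp{EG}]
A $P_k$-free graph on $n$ vertices has at most $(k-1)n/2$ edges.
\end{theorem}

\citet{Kop} and \citet{BGLS} solved the same problem for connected graphs. For large $n$ the following graph is extremal there.

\begin{definition}
The graph $G_{n,k,t}$ consists of a clique $S$ of size $t$ and $n-t$ further vertices, each joined to all of $S$. If $k$ is even, one extra edge is placed outside $S$.
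\end{definition}

\citet{Luo} extended these results to cliques, and \citet{LYZ} to complete bipartite graphs. For paths, the following estimates are known.

\begin{theorem}[\citealp{GSTZ}]\label{old}
Fix $j\ge1$. If first $n\to\infty$ and then $k\to\infty$, we have
\[
\ex(n,P_{2j},P_k)\sim \frac{k^jn^{j+1}}{2^{j+1}},\qquad
\ex(n,P_{2j+1},P_k)\sim \frac{(j+2)k^{j+1}n^{j+1}}{2^{j+2}}.
\]
\end{theorem}

The same authors showed that $G_{n,k,t}$ is extremal for $P_2$, $P_3$ and $P_4$ when $k\ge5$ and $n$ is large. They also observed that it is far from extremal for $P_{k-1}$ when $k$ is even, because of the next construction (their $S^{(t+1)}_{a,b}$).

\begin{definition}
Let $k=2t+2$. The graph $H(a,b)$ consists of a clique $S$ of size $t$, a set $A$ of $a$ vertices and a vertex $v$, all joined to every vertex of $S$, and a set $B$ of $b$ leaves attached to $v$.
\end{definition}

This graph is $P_k$-free. Its copies of $P_{k-1}$ start in $B$, pass to $v$ and then alternate between $S$ and $A$, so there are $t!\,b\,(a)_t$ of them. Conjecture~1 of \citet{GSTZ} states that $\ex(n,P_{k-1},P_k)$ is attained by one of the graphs $H(a,b)$. The cases $k=4$ and $k=6$ are treated there.

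Recently \citet{ZWa} obtained exact results, for large $n$, on paths of even length in graphs without long cycles or long paths. \citet{ZWb} did the same for cycles. To our knowledge, the value for odd $\ell\ge5$ has remained open apart from $(\ell,k)=(5,6)$. We treat all lengths at once, with a polynomial bound on $n$.

\begin{theorem}\label{main}
Let $2\le\ell\le 2t$ and $n\ge k^{100}$. Then
\[
\ex(n,P_\ell,P_k)=\N(P_\ell,G_{n,k,t}).
\]
If $\ell\le k-2$, then $G_{n,k,t}$ is the only extremal graph. If $\ell=k-1$, the extremal graphs are those obtained from $G_{n,k,t}$ by deleting any set of edges inside $S$.
\end{theorem}

The only pairs $2\le\ell<k$ not covered by Theorem~\ref{main} are those in the conjecture.

\begin{theorem}\label{conj}
Let $k=2t+2\ge4$ and $n\ge k^{100}$. Then
\[
\ex(n,P_{k-1},P_k)=t!\max_{a+b=n-t-1} b\,(a)_t .
\]
The extremal graphs are those obtained from $H(a,b)$, for a maximizing pair $(a,b)$, by deleting any set of edges inside $S$.
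\end{theorem}

Comparing consecutive values of $b$ shows that the maximum is attained at $b=\lfloor (n-t)/(t+1)\rfloor$. It is also attained at $b-1$ if $t+1$ divides $n-t$, and nowhere else. The two theorems sharpen Theorem~\ref{old} to an asymptotic formula for each fixed $k$.

\begin{corollary}
For fixed $k$ and $n\to\infty$,
\[
\ex(n,P_\ell,P_k)=(1+O(1/n))\,n^{j+1}\cdot
\begin{cases}
(t)_j/2 & \text{if }\ell=2j,\ 1\le j\le t,\\
(j+2)(t)_{j+1}/2 & \text{if }\ell=2j+1,\ 1\le j<t,\\
t!\,t^t/(t+1)^{t+1} & \text{if }\ell=2j+1=k-1\ge3.
\end{cases}
\]
\end{corollary}

\begin{remark}
For $k=2t+2$ the graph $G_{n,k,t}$ has $(t+1)!\,(n-t-2)_t$ copies of $P_{k-1}$. If $k\le n\le k^2/4$, the best $b$ above is at most $t$, so $G_{n,k,t}$ beats every $H(a,b)$ of order $n$. Thus the conjecture needs $n>k^2/4$. We have not optimized the exponent $100$, and we do not determine $\ex(n,P_\ell,P_k)$ for smaller $n$.
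\end{remark}

In Section~\ref{asy} we show that almost all copies of $P_\ell$ have one of a few shapes, and we count these for $\ell\le2t$. This reduction is close in spirit to one used for cycles by \citet{ZWb}, who also count paths through the sources of an orientation and lengthen them by inserting unused neighbors. We use a depth-first search forest, which keeps the errors polynomial in $k$. Section~\ref{exact} completes the proof of Theorem~\ref{main}. Section~\ref{long} proves Theorem~\ref{conj}, using Chv\'atal's degree condition and Br\'egman's inequality.

\section{Asymptotic Results}\label{asy}

From now on $2\le \ell<k$, $n\ge k^{70}$, and $G$ is a $P_k$-free graph of order $n$. Put
\[
m=\ell+1,\qquad \alpha=\lceil m/2\rceil,\qquad \Lambda=(t)_{\alpha-1}n^\alpha,\qquad \theta=\Big(\frac t{t+1}\Big)^t,
\]
and note that $2\le\alpha\le t+1$. A \emph{directed copy} is a copy of $P_\ell$ with a chosen first vertex. Let $f(n)$ be the value claimed in Theorem~\ref{main} or~\ref{conj}, as appropriate, and let
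\[
\lambda=\begin{cases}
1&\text{if $m$ is odd},\\
(\alpha+1)(t-\alpha+1)&\text{if $m$ is even and $m\le2t$},\\
2\theta/(t+1)&\text{if $m=2t+2$}.
\end{cases}
\]
Then $1/k\le\lambda\le k^2$ and
\begin{equation}\label{lower}
2f(n)\ge(1-k^2/n)\lambda\Lambda\ge(\lambda-k^{-5})\Lambda .
\end{equation}
Indeed, for $m\le 2t+1$, the graph $G_{n,k,t}$ has $\lambda(t)_{\alpha-1}(n-t)_\alpha$ directed copies that avoid the extra edge and have $\alpha$ vertices outside $S$. For $m=2t+2$, take $b=\lfloor n/(t+1)\rfloor$, so that $a-t+1\ge(1-k/n)\,tn/(t+1)$.

\subsection{The core}

Fix a depth-first search forest of $G$. Every edge of $G$ joins a vertex to one of its ancestors, and each vertex has fewer than $k$ proper ancestors. Put $\eps=k^{-30}$. The \emph{core} $X$ is the set of vertices having at least $\eps n$ descendants, the vertex itself included. There are at most $1/\eps$ core vertices at each depth, so $|X|\le k^{31}$.

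The core is closed under taking ancestors. Hence the components of $G-X$, which we call \emph{branches}, are spanned by subtrees with fewer than $\eps n$ vertices. For $z\notin X$ let $L(z)$ be the set of neighbors of $z$ in $X$. All of them are ancestors of $z$. We write $L(Z)=\bigcup_{z\in Z}L(z)$.

We define an auxiliary graph $F$. Its vertices are the core vertices with at least $2k$ neighbors outside $X$. Two of them are adjacent if they have at least $2k$ common neighbors outside $X$. A vertex $z\notin X$ is \emph{regular} if $L(z)$ is a (possibly empty) clique of $F$.

An irregular vertex is a common neighbor of two core vertices, equal or one an ancestor of the other, which have fewer than $2k$ common neighbors outside $X$. There are at most $k|X|$ such pairs. So the number of core or irregular vertices is at most $|X|+2k^2|X|\le\eps n$.

\begin{lemma}\label{insert}
Let $Q$ be a path of $G$ and $Z$ a set of regular vertices of $Q$. Suppose that each $z\in Z$ is an end of $Q$ or is next to a core vertex on $Q$. Then
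\[
v(Q)+2|L(Z)\setminus V(Q)|\le k .
\]
\end{lemma}

\begin{proof}
Let $z\in Z$ and $w\in L(z)\setminus V(Q)$. If $z$ is next to $x\in X$ on $Q$, replace the edge $xz$ by $xz'wz$, where $z'\notin X\cup V(Q)$ is a common neighbor of $x$ and $w$. Otherwise $z$ is an end, and we extend $Q$ by $zwz'$ with $z'\notin X\cup V(Q)$. In both cases $z'$ exists because $z$ is regular and $v(Q)\le k$. The new path has two more vertices, has gained only $w$ from $X$, and still satisfies the hypothesis. Repeat until all of $L(Z)$ is used.
\end{proof}

\subsection{Standard paths}

A \emph{source} of a path $Q$ is a vertex that is not an ancestor of any of its neighbors on $Q$. Sources are never consecutive, so a copy of $P_\ell$ has at most $\alpha$ of them. Walking along $Q$ in the direction of increasing depth shows that every other vertex of $Q$ is an ancestor of a source. A copy of $P_\ell$ is \emph{standard} if it has $\alpha$ sources, which are regular and lie in distinct branches.

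\begin{lemma}\label{standard}
At most $2k^{-5}\Lambda$ directed copies are not standard.
\end{lemma}

\begin{proof}
Given a nonstandard directed copy $Q$, choose a maximal set $Z$ of regular sources in distinct branches. Write $|Z|=\alpha-d$, where $d\ge1$. A \emph{joint} is a vertex of $Q$ whose two neighbors on $Q$ are both in $Z$. Joints lie in $X$. Let $h$ be their number, and call the vertices that are neither joints nor in $Z$ \emph{exceptional}.

There are at most $6d$ exceptional vertices. This is clear if $Z=\emptyset$. Otherwise, of the $|Z|-1$ gaps between successive vertices of $Z$, exactly $h$ have one vertex and the others have at least two. So $m\ge3|Z|-2-h$, and $m-|Z|-h\le2m-4|Z|+2\le4d+2$.

We count the copies with a given $d$ in four steps.
\begin{enumerate}
\item Choose the exceptional positions and decide which of them hold sources. There are at most $(2k+1)^{6d}\le k^{12d}$ ways. This determines the positions of $Z$ and of the joints.
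\item Choose $Z$, in at most $n^{\alpha-d}$ ways. Each of the at most $d$ other sources is a core vertex, is irregular, or shares a branch with a vertex of $Z$. So it has at most $k\eps n$ possible values.
\item Each remaining exceptional vertex is an ancestor of a source, so it has at most $k^2$ possible values.
\item Let $Z'$ be the set of vertices of $Z$ next to a joint, and put $\sigma=\lfloor(k-m)/2\rfloor$. If the path can be completed at all, Lemma~\ref{insert} shows that $L(Z')$ has at most $h+\sigma$ vertices not chosen so far. Since $h\le\alpha-1$ and $\alpha-1+\sigma\le t$, the joints can be chosen in at most $(h+\sigma)_h\le(t)_{\alpha-1}$ ways.
\end{enumerate}
The product is at most $(k^{25}\eps)^d\Lambda=k^{-5d}\Lambda$. Now sum over $d\ge1$.
\end{proof}

Let $z_1,\dots,z_\alpha$ be the sources of a standard directed copy, in order. There is a core vertex between any two successive sources. Hence, if $m$ is odd, the copy has the form
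\begin{equation}\label{alt}
z_1x_1z_2x_2\cdots x_{\alpha-1}z_\alpha,\qquad x_i\in X.
\end{equation}
If $m$ is even there is one more vertex, and we get two types.
\begin{description}
\item[Type I.] The copy is $z_1x_1\cdots z_jx_j\,x_{j+1}z_{j+1}\cdots x_\alpha z_\alpha$ for some $0\le j\le\alpha$, where $x_i\in L(z_i)$ for all $i$.
\item[Type II.] The copy is obtained from the sequence \eqref{alt} by replacing one $z_i$ with $z_iy$ or $yz_i$, where $y\notin X$ is an ancestor of $z_i$. We call $\{z_i,y\}$ the \emph{double} of the copy, and the other sources \emph{single}.
\end{description}
In all cases Lemma~\ref{insert} applies to the set $Z$ of sources, and all core vertices of the copy lie in $L(Z)$.

\subsection{Number of copies of $P_\ell$ for $\ell\le2t$}

A \emph{transversal} of sets $L_1,\dots,L_q$ is a sequence of distinct elements $x_i\in L_i$.

\begin{lemma}\label{third}
Let $t\ge3$, and let $L_1,\dots,L_t$ be cliques in a non-complete graph on $t$ vertices. Then they have at most $t!/3$ transversals.
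\end{lemma}

\begin{proof}
Take two nonadjacent vertices. If they lie in $d$ and $d'$ of the sets, then $d+d'\le t$. So there are at most $dd'(t-2)!\le\lfloor t^2/4\rfloor(t-2)!\le t!/3$ transversals.
\end{proof}

\begin{proposition}\label{short}
If $\ell\le2t$ and $F$ contains no $K_t$, then $\N(P_\ell,G)<f(n)$.
\end{proposition}

\begin{proof}
By \eqref{lower} and Lemma~\ref{standard}, it is enough to show that at most $(\lambda-1/k)\Lambda$ directed copies are standard. Fix the sequence $z_1,\dots,z_\alpha$ of sources of some standard directed copy, and let $c$ be the number of standard directed copies with this sequence. Put $Z=\{z_1,\dots,z_\alpha\}$ and $s=|L(Z)|$. By assumption, $|L(z_i)|\le t-1$ for every $i$.

If $m$ is odd, Lemma~\ref{insert} gives $2s+1\le k$, so $s\le t$. As $x_1\in L(z_1)$, we get $c\le(t-1)(t-1)_{\alpha-2}=(1-1/t)(t)_{\alpha-1}$, which suffices.

Now let $m=2\alpha\le2t$. Note that $\lambda\ge t+1$.

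\begin{claim}\label{typeII}
If there is a copy of type II, then $s\le t$, and each sequence $x_1,\dots,x_{\alpha-1}$ gives at most $4(t-s)+2$ such copies.
\end{claim}

\begin{proof}
Fix a sequence that gives at least one copy. Let $r_i$ be the number of vertices $y$ which form a double with $z_i$ in such a copy. If $r_i>0$, the tree path from $z_i$ to the highest of these $y$ has at least $r_i+1$ vertices and stays in the branch of $z_i$. In \eqref{alt}, replace every $z_i$ with $r_i>0$ by this tree path, suitably directed. We obtain a path of $G$ with at least $2\alpha-1+\sum r_i$ vertices, exactly $\alpha-1$ of which lie in $X$. Lemma~\ref{insert} gives $\sum r_i\le k-2s-1\le2(t-s)+1$. Each $y$ yields at most two copies.
\end{proof}

If there is a copy of type I, Lemma~\ref{insert} gives $s\le t+1$. So there are three cases.

\medskip
a) Suppose $s=t+1$. All copies are of type I. We show that a sequence $x_1,\dots,x_\alpha$ cannot work for two values $j<j'$. If it does and $j\ge1$, then $x_j,x_{j+1}\in L(z_{j+1})$, so the edge $x_jx_{j+1}$ of the first copy can be replaced by a path through a new common neighbor outside $X$. If $j=0$, a new neighbor of $x_1$ outside $X$ can be put in front of the first copy. Either way, Lemma~\ref{insert} gives $2\alpha+1+2(t+1-\alpha)\le k$, which is false. As $x_1\in L(z_1)$, it follows that $c\le(t-1)(t)_{\alpha-1}\le(\lambda-2)(t)_{\alpha-1}$.

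\medskip
b) Suppose $s=t$. There are at most $2(t)_{\alpha-1}$ copies of type II. The number of copies of type I is at most $\alpha+1$ times the number of transversals of $L(z_1),\dots,L(z_\alpha)$.

If $\alpha<t$, the pair $(x_1,x_2)$ takes at most $(t-1)^2-(t-2)=t(t-1)-(2t-3)$ values. Since $t\ge3$ and $\lambda\ge2t$ here, the number of copies of type I is at most
\[
\lambda\Big(1-\frac{2t-3}{t(t-1)}\Big)(t)_{\alpha-1}\le(\lambda-3)(t)_{\alpha-1}.
\]
If $\alpha=t\ge3$, then $\lambda=t+1$, and Lemma~\ref{third} gives $c\le(\lambda/3+2)\,t!$. If $\alpha=t=2$, then $L(z_1)$ and $L(z_2)$ are distinct singletons. There is then at most one copy of type I, so $c\le5$, while $\lambda=3$. In every instance $c\le(\lambda-\frac12)(t)_{\alpha-1}$.

\medskip
c) Suppose $s\le t-1$. Claim~\ref{typeII} gives
\[
c\le(s)_{\alpha-1}\big[(\alpha+1)(s-\alpha+1)+4(t-s)+2\big].
\]
For $\alpha\ge3$ both factors are nondecreasing in $s$. Hence
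\[
c\le(t)_{\alpha-1}\frac{t-\alpha+1}{t}\big[(\alpha+1)(t-\alpha)+6\big]\le\Big(\lambda-\frac6t\Big)(t)_{\alpha-1}.
\]
This completes the proof for $\alpha\ge3$.

For $\alpha=2$ the bound reads $c\le s(4t-s-1)\le3t(t-1)=\lambda t$. Suppose $c=\lambda t$. Then $s=t-1$. Moreover, for every $x_1\in L(Z)$ we have $r_1+r_2=3$, and each of the three vertices $y$ can be placed on either side of its source. In particular, $x_1$ is adjacent to both $z_1$ and $z_2$. So $r_i$ is the number of all ancestors of $z_i$ outside $X$ that are adjacent to $z_i$, and this number depends only on $z_i$. As $r_1+r_2$ is odd, $c=\lambda t$ holds for at most $n^2/2$ pairs $(z_1,z_2)$. All other pairs, including those in a) and b), have $c\le\lambda t-1$. The total is at most $(\lambda t-\frac12)n^2\le(\lambda-1/k)\Lambda$.
\end{proof}

\section{Exact Results}\label{exact}

We next describe the graphs for which $F$ does contain $K_t$. Similar structures occur in the stability theorem of \citet{FKV}. A component is \emph{nontrivial} if it has an edge.

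\begin{lemma}\label{structure}
Let $G$ be connected, and let $S$ be a clique of size $t$ in $F$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $G$ is a spanning subgraph of $G_{n,k,t}$.
\item[(ii)] $k$ is even, and $G-S$ has exactly one nontrivial component. It is a star with at least two leaves, and only its center has neighbors in $S$.
\item[(iii)] $k$ is even, $t\ge2$, and $G-S$ has at least two nontrivial components. They are stars, and the same vertex $u$ is the only neighbor in $S$ of each of them.
\end{enumerate}
Moreover, a path of $G-S$ starting at a neighbor of $S$ has at most two vertices.
\end{lemma}

\begin{proof}
For any ordering $u_1,\dots,u_t$ of $S$, we can greedily find a path $u_1z_1u_2\cdots u_tz_t$ whose vertices $z_i$ lie outside $X$ and avoid any four given vertices. So a path of $G-S$ starting at a neighbor of $S$ has at most $k-2t$ vertices. For odd $k$ this gives (i).

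For even $k$, it shows that every nontrivial component of $G-S$ is a star, and that each of its vertices with a neighbor in $S$ is a center. If there is at most one such component, we get (i) or (ii). Suppose there are two. If $t=1$, or if they have neighbors $u_1\ne u_t$ in $S$, respectively, then we can add two vertices at each end of $u_1z_1\cdots z_{t-1}u_t$. This gives a path with $2t+3>k$ vertices. Hence (iii) holds.
\end{proof}

In case (ii), let $B$ be the set of leaves of the star and let $u\in S$ be arbitrary. In case (iii), let $B$ be the set of all vertices of the nontrivial components. In both cases there is no edge between $B$ and $S\setminus\{u\}$. Put $b=|B|$, and let $G'$ be the graph on $V(G)$ whose edges are all pairs meeting $S$.

Call a copy of $P_\ell$ \emph{new} if it lies in $G$ but not in $G'$, and \emph{lost} if it lies in $G'$ but not in $G$. A new copy contains an edge of a star. In (ii) the leaves have degree one in $G$, and in (iii) a path can leave a star only through $u$. This gives the following description.
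\begin{quote}
$(*)$\quad If $m\ge4$, a new copy can be read as a vertex $w\in B$, then the unique neighbor of $w$ in $G-S$, and then a path of $G'$ starting in $S$. The only exceptions are at most $b^2$ copies of the form $wvuv'w'$, when $m=5$.
\end{quote}

The next lemma reduces both theorems to connected graphs.

\begin{lemma}\label{conn}
Suppose that, for every $x\ge k^{70}$, every connected $P_k$-free graph of order $x$ has at most $f(x)$ copies of $P_\ell$. If $n\ge k^{100}$ and $\N(P_\ell,G)\ge f(n)$, then $G$ is connected.
\end{lemma}

\begin{proof}
We first check that $f(x)/x$ is strictly increasing for $x\ge k^{70}$. For $m=2t+2$, adding a leaf to an optimal $H(a,b)$ multiplies the number of copies by $(b+1)/b>(x+1)/x$.

For $m\le2t+1$, call a vertex of $G_{x+1,k,t}$ ordinary if it lies neither in $S$ nor on the extra edge. At most $k^{2\alpha}$ copies have no ordinary vertex, while at least $(x/2)^\alpha/2>k^{2\alpha}$ copies have two or more. So a copy has at least one ordinary vertex on average, and some ordinary vertex lies in at least $f(x+1)/x$ copies. Deleting it gives $f(x)\le(1-1/x)f(x+1)$, as required.

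Now choose a component $G_0$ of $G$, of order $x$, with at least $xf(n)/n$ copies. Suppose $x<\eps n$. Take $\lfloor n/x\rfloor$ disjoint copies of $G_0$ and add isolated vertices to reach order $n$. This graph has at least $f(n)$ directed copies of $P_\ell$. Its core is empty, so none of them is standard, contradicting \eqref{lower} and Lemma~\ref{standard}. Hence $x\ge\eps n\ge k^{70}$. Then $f(x)/x\ge f(n)/n$, and so $x=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be connected, with $n\ge k^{70}$ and $\N(P_\ell,G)\ge f(n)$. By Proposition~\ref{short}, Lemma~\ref{structure} applies. We show that in cases (ii) and (iii) there are at least as many lost copies as new ones.

Suppose $m=3$. Some $x\in S$ has no neighbor in $B$, and $n-1-b\ge t$. So at least $\binom b2+b(n-1-b)\ge\binom b2+bt$ copies with middle vertex $x$ are lost. At most $\binom b2+bt$ copies are new.

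Suppose $m\ge4$. The graph $G'$ has $\lambda(t)_{\alpha-1}(n-t)_\alpha$ directed copies with $\alpha$ vertices outside $S$. In each of them, some vertex outside $S$ is next to a vertex of $S\setminus\{u\}$. Fix the positions and values of the vertices in $S$, and one such outside position. In a fraction $b/(n-t)$ of the corresponding copies this position is occupied by a vertex of $B$. Hence at least $0.49\,\lambda b\Lambda/n$ copies are lost.

Let $\rho$ be the number of paths of $G'$ with $m-2$ vertices that start in $S$. Classify them by their number $\alpha-1+d$ of vertices in $S$, where $d\ge0$. For even $m$ we obtain
\[
\rho\le\sum_{d\ge0}\binom{\alpha-1+d}{2d}(t)_{\alpha-1+d}\,n^{\alpha-1-d}\le\frac{\Lambda}{n}\sum_{d\ge0}\Big(\frac{k^3}n\Big)^d\le\frac{1.1\Lambda}{n}.
\]
By $(*)$ at most $b\rho$ copies are new, and $\lambda\ge3$, so more copies are lost than are new. For odd $m$ we similarly have
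\[
\rho\le\sum_{d\ge0}\binom{\alpha-1+d}{2d+1}(t)_{\alpha-1+d}\,n^{\alpha-2-d}\le\frac{1.1k\Lambda}{n^2}.
\]
Here $\alpha\ge3$, so at most $b\rho+b^2\le2kb\Lambda/n^2$ copies are new, and the same conclusion holds.

Thus (ii) or (iii) would give $\N(P_\ell,G)\le\N(P_\ell,G')<f(n)$, where the last step uses the extra edge of $G_{n,k,t}$. Therefore $G\subseteq G_{n,k,t}$. By Lemma~\ref{conn}, the same holds without the assumption of connectivity when $n\ge k^{100}$.

It remains to see which edges of $G_{n,k,t}$ lie in a copy of $P_\ell$. Each edge not inside $S$ lies on a path with at least $2t+1$ vertices. For an edge inside $S$, the longest path through it has $k-1$ vertices. The description of the extremal graphs follows.
\end{proof}

\section{The number of copies of $P_{k-1}$ for even $k$}\label{long}

In this section $m=k=2t+2$. So $\alpha=t+1$ and $\Lambda=t!\,n^{t+1}$, and the copies we count are longest paths of $G$. We need two classical results.

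\begin{theorem}[\citealp{Chv}]\label{chv}
Let $J$ be a graph with degrees $d_1\le\dots\le d_q$, where $q\ge3$. If $J$ has no Hamilton cycle, then $d_i\le i$ and $d_{q-i}\le q-i-1$ for some $1\le i<q/2$.
\end{theorem}

By adding a vertex joined to all others, we see that if $J$ has no Hamilton path, then
\begin{equation}\label{chvpath}
d_i\le i-1\quad\text{and}\quad d_{q+1-i}\le q-i-1\quad\text{for some }1\le i\le q/2 .
\end{equation}
In both statements, every clique of $J$ has at most $q-i$ vertices. Indeed, at most $i<q-i+1$ vertices have degree $q-i$ or more.

\begin{theorem}[\citealp{Bre}]\label{bre}
Nonempty subsets $L_1,\dots,L_q$ of a $q$-element set have at most $\prod_{i}(|L_i|!)^{1/|L_i|}$ transversals.
\end{theorem}

Recall that $(d!)^{1/d}$ increases with $d$. The main step is the analogue of Proposition~\ref{short}.

\begin{proposition}\label{longprop}
If $F$ contains no $K_t$, then $\N(P_{k-1},G)<f(n)$.
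\end{proposition}

\begin{proof}
Let $Y$ be the set of core vertices $x$ such that at least $2k$ branches contain an edge with an end adjacent to $x$. A copy of type II is \emph{bad} if a vertex of its double is adjacent in $G$ to a core vertex of the copy that is not in $Y$. All other standard copies are \emph{good}.

To count bad directed copies, first choose the position of the double and the $t$ single sources. The core vertices of the copy are adjacent to single sources, so Lemma~\ref{insert} leaves at most $t!$ choices for their sequence. Then choose one of them outside $Y$, one of the fewer than $2k$ relevant branches, and a directed edge in that branch. This gives at most
\[
(t+1)\cdot n^t\cdot t!\cdot t\cdot2k\cdot2k\eps n\le k^{-5}\Lambda
\]
copies. By Lemma~\ref{standard}, at most $3k^{-5}\Lambda$ directed copies are not good.

We record three facts. Each follows by greedily constructing a path with $k+1$ vertices if it fails.
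\begin{enumerate}
\item[(F1)] $F$ has no path with $t+1$ vertices.
\item[(F2)] $F$ has no path with $t$ vertices whose ends both lie in $Y$.
\item[(F3)] If a single source is an end of a copy of type II, then the next vertex is not in $Y$.
\end{enumerate}
For (F1) and (F2), join consecutive vertices through distinct common neighbors outside $X$, and add one or two vertices, respectively, at each end. For (F3), replace the source by an edge from an unused branch.

If $t=1$, then $F$ has no vertices, so there are no standard copies. If $t=2$, then $F$ has no edges, so no source lies between two core vertices. A standard copy must then be of type II with the double in the middle, and it is bad by (F3). For $t\le2$ we are therefore done by \eqref{lower}.

Let $t\ge3$. Fix the set $Z$ of sources of some good copy, and let $c(Z)$ be the number of (undirected) good copies with this set of sources. By Lemma~\ref{insert}, each of these copies has $U=L(Z)$ as its set of core vertices. So either $|U|=t+1$ and they are all of type I, or $|U|=t$ and they are all of type II. Call $Z$ \emph{special} if $t=3$ and the four sets $L(z)$, $z\in Z$, are $e,e,e',e'$ for two disjoint pairs $e,e'$.

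\begin{claim}\label{cI}
If $|U|=t+1$, then $c(Z)\le t!^2/3$ unless $Z$ is special, in which case $c(Z)\le16$.
\end{claim}

\begin{proof}
Let $J=F[U]$. By (F1) it has no Hamilton path. A copy gives an ordering $x_1,\dots,x_{t+1}$ of $U$, up to reversal, in which $x_jx_{j+1}$ is the only consecutive pair that is not an edge of $J$. It also gives the transversal $z_i\mapsto x_i$ of the cliques $L(z)$, $z\in Z$. These two objects determine the copy. So $c(Z)\le h\mu$, where $h$ is the number of such orderings and $\mu$ is the number of transversals.

The pair $x_{t+1}x_1$ is not an edge of $J$, since otherwise $J$ would have a Hamilton path. Thus the ordering closes to a cycle with exactly two non-edges. Each of the $t!/2$ cycles on $U$ arises at most twice, so $h\le t!$. (This is also a special case of a theorem of \citealp{LZ}.)

\medskip
a) Suppose $J$ has an isolated vertex $w$. Since $\mu>0$, exactly one set $L(z)$ contains $w$, and it equals $\{w\}$. Lemma~\ref{third} applied to $J-w$ gives $\mu\le t!/3$.

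\medskip
b) Suppose $J$ has a component with two vertices. Then $h\le2(t-1)!$ and $\mu\le2(t-1)!$. For $t\ge4$ we get $c(Z)\le t!^2/4$. For $t=3$ we get $c(Z)\le16$, and if $Z$ is not special then $\mu\le2$ and $c(Z)\le8$.

\medskip
c) Suppose all components of $J$ have at least three vertices. Take $i$ from \eqref{chvpath}, so $i\ge2$. In any one transversal, the $i$ cliques assigned to the vertices of least degree have size at most $i$. All cliques have size at most $t+1-i$. If $i\ge3$, then $t\ge5$ and Theorem~\ref{bre} gives
\[
\mu\le i!\,(t+1-i)!\le6(t-2)!\le t!/3 .
\]

If $i=2$, there are two nonadjacent vertices $w,w'$ of degree one. Since $\mu>0$, each of them lies in at most two of the sets $L(z)$. If each lies in only one, then $\mu\le(t-1)!\le t!/3$. Otherwise, say that $w$ lies in two. These two sets are assigned to $w$ and its neighbor in at most two ways, and there are at most two choices of a set for $w'$. So $\mu\le4(t-2)!$, which is at most $t!/3$ for $t\ge4$. For $t=3$ we have $J=K_{1,3}$. The sets assigned to the other two leaves are then forced, so $\mu\le2=t!/3$.
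\end{proof}

\begin{claim}\label{cII}
If $|U|=t$, then $c(Z)\le8$ for $t=3$, $c(Z)\le228$ for $t=4$, and $c(Z)\le\frac{11}{30}t!^2$ for $t\ge5$.
\end{claim}

\begin{proof}
Form $J$ from $F[U]$ by adding a new vertex $v$ joined to $Y\cap U$. By (F2), $J$ has no Hamilton cycle. Let $\Gamma\subseteq Z$ be the set of sources that belong to the double of some good copy counted by $c(Z)$. Then $L(z)\subseteq Y$ for $z\in\Gamma$. Put $L'(z)=L(z)\cup\{v\}$ for $z\in\Gamma$, and $L'(z)=L(z)$ for the other $z\in Z$. These $t+1$ sets are cliques of $J$. Let $\mu$ be their number of transversals.

A good copy gives a Hamilton path of $J$, by replacing the double with $v$ and dropping the single sources. It also gives a transversal: assign $v$ to the source in the double, and assign to each single source its neighbor on the copy in the direction of the double. The second vertex $y$ of the double is the parent of its source $z$, since otherwise the tree path from $z$ to $y$ would lengthen the copy. Only the direction of the double remains to be chosen. Hence
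\[
c(Z)\le2h\mu,
\]
where $h$ is the number of Hamilton paths of $J$ that arise. Each of these closes to a cycle with exactly one non-edge, and distinct paths give distinct cycles. So $h\le t!/2$. If $J$ has a vertex of degree one, then $h\le(t-1)!$.

\medskip
a) Suppose $v$ has degree one, that is, $|Y\cap U|=1$. By (F3), every single source of a good copy has a neighbor in $U\setminus Y$, so it is not in $\Gamma$. Thus $|\Gamma|=1$. Lemma~\ref{third} applied to $F[U]$ gives $\mu\le t!/3$, so $c(Z)\le\frac2{3t}t!^2\le\frac29t!^2$.

\medskip
b) Suppose some $w\in U$ has degree one in $J$. It is an end of every Hamilton path, so $w\notin Y$ by (F3). Hence $w$ lies between two single sources in a good copy. Their sets $L'(z)$ are contained in the pair formed by $w$ and its neighbor, so $\mu\le2(t-1)!$. For $t\ge4$ this gives $c(Z)\le4(t-1)!^2\le t!^2/4$. By (F3), $v$ is never the second vertex from an end of a Hamilton path that arises. So for $t=3$ we have $h\le1$ and $c(Z)\le8$.

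\medskip
c) Suppose $J$ has minimum degree at least two. Take $i$ from Theorem~\ref{chv}, so that $2\le i\le t/2$. As before, $i$ of the cliques have size at most $i+1$, and all have size at most $t+1-i$. Therefore
\[
\mu\le((i+1)!)^{i/(i+1)}\,(t+1-i)! .
\]
If $i\ge3$, then $t\ge6$ and
\[
\mu\le24^{-1/4}(i+1)!\,(t+1-i)!\le24^{3/4}(t-2)!<11(t-2)!\le\tfrac{11}{30}t! .
\]
Together with $h\le t!/2$, this proves the claim for $i\ge3$.

If $i=2$, then $\mu\le6^{2/3}(t-1)!<\frac{10}3(t-1)!$, and $J$ has two vertices of degree two. A given vertex of degree two is interior to at most $(t-2)!$ Hamilton paths, as we see by counting the cycles that contain both of its edges. At most $4(t-3)!$ Hamilton paths have both vertices as ends. So $h\le2(t-2)!+4(t-3)!=2t(t-3)!$. For $t\ge5$ we obtain
\[
c(Z)\le\frac{40\,t!^2}{3t(t-1)(t-2)}\le\frac29t!^2 .
\]
For $t=4$, Theorem~\ref{chv} also gives $d_3\le2$. So there are three vertices of degree two, and one of them is interior to any given Hamilton path. Thus $h\le6$ and $\mu\le19$, whence $c(Z)\le228$.
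\end{proof}

We now sum over $Z$. We have $\theta>1/e>\frac{11}{30}+10^{-3}$ for all $t$. For $t=4$ we have $\theta=0.4096>228/24^2+10^{-3}$. So for $t\ge4$ the two claims give $c(Z)\le(\theta-10^{-3})t!^2$ for every $Z$.

For $t=3$, group the regular vertices according to the set $L(z)$, and let the classes have sizes $\gamma_1n,\gamma_2n,\dots$. Since $\gamma(1-\gamma)^2\le4/27$ on $[0,1]$, the number of special sets is at most
\[
\frac{n^4}{4}\sum_{i<j}\gamma_i^2\gamma_j^2\le\frac{n^4}8\sum_i\gamma_i^2(1-\gamma_i)^2\le\frac{n^4}{54}=\frac49\cdot\frac{n^4}{4!}.
\]
All other sets have $c(Z)\le12$. Hence $\sum_Zc(Z)\le(12+\frac{16}9)n^4/4!$, and $12+\frac{16}9<36(\theta-10^{-3})$ because $\theta=27/64$.

So for every $t\ge3$ the number of good directed copies is at most
\[
2(\theta-10^{-3})\,t!^2\frac{n^{t+1}}{(t+1)!}=\Big(\lambda-\frac1{250k}\Big)\Lambda .
\]
Since $k\ge8$, we have $1/(250k)>4k^{-5}$. Adding the directed copies that are not good and comparing with \eqref{lower} completes the proof.
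\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
Let $G$ be connected, with $n\ge k^{70}$ and $\N(P_{k-1},G)\ge f(n)$. By Proposition~\ref{longprop}, Lemma~\ref{structure} applies. In case (i) there are at most $(t+1)!\,n^t<f(n)$ copies, so this case does not occur.

Consider case (iii), where $t\ge2$ and $b\ge4$. Every copy is new, since $G'$ has no path with $2t+2$ vertices. By $(*)$ a copy consists of a vertex of $B$, its neighbor in $G-S$, and a path of $G'$ with $2t$ vertices starting at $u$. This last path alternates between $S$ and its complement. Each of its vertices outside $S$ has a neighbor in $S\setminus\{u\}$, and so is not in $B$. Hence
\[
0<\N(P_{k-1},G)\le(t-1)!\,b\,(n-t-b)_t<t!\,(b-1)(n-t-b)_t\le f(n),
\]
a contradiction.

Thus case (ii) holds, and $G$ is a spanning subgraph of some $H(a,b)$. This gives $\N(P_{k-1},G)\le f(n)$. By Lemma~\ref{conn}, the assumption of connectivity can be dropped when $n\ge k^{100}$. Finally, for a maximizing pair $(a,b)$, the edges of $H(a,b)$ that lie in no copy of $P_{k-1}$ are exactly those inside $S$. This identifies the extremal graphs.
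\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon and Shikhelman(2016)]{AS}
N.~Alon and C.~Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem[Balister et~al.(2008)]{BGLS}
P.~N. Balister, E.~Gy\H{o}ri, J.~Lehel and R.~H. Schelp. Connected graphs without long paths. \emph{Discrete Math.}, 308:4487--4494, 2008.

\bibitem[Br\'egman(1973)]{Bre}
L.~M. Br\'egman. Some properties of nonnegative matrices and their permanents. \emph{Soviet Math. Dokl.}, 14:945--949, 1973.

\bibitem[Chv\'atal(1972)]{Chv}
V.~Chv\'atal. On Hamilton's ideals. \emph{J. Combin. Theory Ser. B}, 12:163--168, 1972.

\bibitem[Erd\H{o}s and Gallai(1959)]{EG}
P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem[F\"uredi et~al.(2016)]{FKV}
Z.~F\"uredi, A.~Kostochka and J.~Verstra\"ete. Stability in the Erd\H{o}s--Gallai theorems on cycles and paths. \emph{J. Combin. Theory Ser. B}, 121:197--228, 2016.

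\bibitem[Gy\H{o}ri et~al.(2019)]{GSTZ}
E.~Gy\H{o}ri, N.~Salia, C.~Tompkins and O.~Zamora. The maximum number of $P_\ell$ copies in $P_k$-free graphs. \emph{Discrete Math. Theor. Comput. Sci.}, 21(1):\#14, 2019.

\bibitem[Kopylov(1977)]{Kop}
G.~N. Kopylov. On maximal paths and cycles in a graph. \emph{Soviet Math. Dokl.}, 18:593--596, 1977.

\bibitem[Li and Zhan(2026)]{LZ}
C.~Li and X.~Zhan. The maximum number of paths of a given length in a nonhamiltonian graph. arXiv:2605.26479, 2026.

\bibitem[Lu et~al.(2021)]{LYZ}
C.~Lu, L.-T. Yuan and P.~Zhang. The maximum number of copies of $K_{r,s}$ in graphs without long cycles or paths. \emph{Electron. J. Combin.}, 28(4), 2021.

\bibitem[Luo(2018)]{Luo}
R.~Luo. The maximum number of cliques in graphs without long cycles. \emph{J. Combin. Theory Ser. B}, 128:219--226, 2018.

\bibitem[Zhao and Wang(2026a)]{ZWa}
X.~Zhao and Y.~Wang. Counting even cycles and even paths with bounded circumference. arXiv:2607.04357, 2026.

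\bibitem[Zhao and Wang(2026b)]{ZWb}
X.~Zhao and Y.~Wang. Counting cycles in graphs with bounded circumference. arXiv:2607.10779, 2026.

\end{thebibliography}
\end{document}
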